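\documentclass[a4paper,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OBL}{\mathcal{O}_{\mathrm{BL}}}
\newcommand{\dBL}{\delta_{\mathrm{BL}}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title[Reinforcements of the Brascamp--Lieb inequality]{Entropic, spectral and $L^p$ forms of the Brascamp--Lieb inequality: a characterization through moment measures}
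\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brascamp--Lieb variance inequality holds for every convex potential, but its natural reinforcements do not. We determine which potentials satisfy them, in every dimension and with no curvature, growth or uniform convexity assumption. We give necessary and sufficient conditions for the entropic inequality of Bobkov and Ledoux, for Sobolev inequalities, and for discreteness of the spectrum. For finite potentials with finite Fisher information, we also characterize stability of the variance inequality in $L^p$ for each $p>2$.

The optimal entropic and Sobolev constants, the super-Poincar\'e rate and the eigenvalue counting function are identified up to factors that do not depend on the potential. The answers involve no second derivatives: they are read off from the mass that the moment measure gives to certain sections of the dual potential. As an application, all convex polynomials satisfy the entropic inequality and $L^2$ stability, with constants depending only on the dimension and the degree.

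\bigskip
\noindent\textbf{Keywords.} Brascamp--Lieb inequality, logarithmic Sobolev inequality, moment measures, stability, Macbeath regions

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 26D10, 35P15, 52A41, 60E15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The variance inequality of Brascamp and Lieb~\cite{BL76} is a Poincar\'e inequality with the same constant for all log-concave measures. This universality explains its role in the stability theory of optimal transport~\cite{DM} and of moment measures~\cite{MR}, and in sampling, where it gives a convergence rate for the Newton--Langevin diffusion that does not depend on the target~\cite{Chewi}. In each of these subjects one would like more: control of the entropy rather than the variance, a better constant outside a finite-dimensional space, or control of the distance to the optimizers in a strong norm. Each of these reinforcements fails for some convex potential. The purpose of this paper is to decide for which potentials they hold.

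\subsection{The Brascamp--Lieb inequality and its reinforcements}
Throughout, $\Omega\subset\R^d$ is open and convex, $\varphi\in C^2(\Omega)$ is convex and is extended by $+\infty$ outside $\Omega$, and $\varrho=e^{-\varphi}\dd x$ is a probability measure. For $f$ locally Lipschitz on $\Omega$ we set
\[
\Gamma(f)=\sup_{v\in\R^d}\big\{2v\cdot\nabla f-\langle D^2\varphi\,v,v\rangle\big\},
\qquad
\E(f)=\int\Gamma(f)\dd\varrho .
\]
Thus $\Gamma(f)=\langle(D^2\varphi)^{-1}\nabla f,\nabla f\rangle$ wherever the Hessian is invertible. We write $\norm{\cdot}_p$ for the norm of $L^p(\varrho)$, and $\HH$ for the space of locally Lipschitz $f\in L^2(\varrho)$ with $\E(f)<\infty$. The Brascamp--Lieb inequality states that
\begin{equation}\label{eq.BL}
\dBL(f):=\E(f)-\Var_\varrho(f)\ge0\qquad\text{for all }f\in\HH .
\end{equation}
(The case of a degenerate Hessian follows by adding $\varepsilon|x|^2$ to $\varphi$.)

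Its entropic version
\begin{equation}\label{eq.LSI}
\Ent_\varrho(f^2):=\int f^2\log\frac{f^2}{\norm f_2^2}\dd\varrho\le c\,\E(f)
\end{equation}
was studied by Bobkov and Ledoux~\cite{BoL}. They proved it when $x\mapsto D^2\varphi(x)$ is concave, and showed that for some potentials it holds with no finite $c$. Kolesnikov and Milman~\cite{KM} obtained sufficient conditions from the Bakry--\'Emery curvature of the metric $D^2\varphi$. The question came up again for mirror Langevin diffusions~\cite{Chewi}, where sufficient conditions of Lyapunov type are now available~\cite{CKP}. On the line, such inequalities are decided by Hardy-type criteria~\cite{BG}. We know of no necessary and sufficient condition for $d\ge2$.

The stability problem for~\eqref{eq.BL} is in a similar state. Here one asks whether the deficit controls the distance to
\[
\OBL=\{a\cdot\nabla\varphi+b:\ a\in\R^d,\ b\in\R\};
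\]
see~\cite{CE} for an early result. Machado and Ramos~\cite{MR} proved such an estimate in $L^1(\varrho)$ with a constant independent of $\varphi$, and showed that no estimate in $L^p$, $p>1$, can be uniform. B\"or\"oczky, Qiu and Roberto~\cite{BQR} upgraded their result to $L^2$ under a hypothesis of super-Poincar\'e type, which they call the super-Brascamp--Lieb inequality. Lam, Lu and Russanov~\cite{LLR} proved $L^2$ stability for a class of Gaussian measures with homogeneous weights.

\subsection{Balanced balls and the spectrum}
Our criteria are stated in terms of the Bregman divergence and its balls,
\[
D(z,x)=\varphi(z)-\varphi(x)-\nabla\varphi(x)\cdot(z-x),
\qquad
V(z,h)=\{x\in\Omega:\ D(z,x)<h\}.
\]
Geometrically, $V(z,h)$ is the part of the graph of $\varphi$ that is visible from the point at depth $h$ below $(z,\varphi(z))$. It is star-shaped, but in general not convex. If $\mu_\varphi=(\nabla\varphi)_\sharp\varrho$ is the moment measure of $\varphi$~\cite{CK}, then
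\[
\varrho(V(z,h))=\mu_\varphi\big(\{y:\ \varphi^*(y)<z\cdot y-\varphi(z)+h\}\big)
\]
is the mass that $\mu_\varphi$ gives to a section of height $h$ of the Legendre transform $\varphi^*$. Let $K=K_d\ge10$ be the dimensional constant fixed in Lemma~\ref{lem.peaks} below.

\begin{definition}\label{def.balanced}
Let $z\in\Omega$ and $0<h\le1$. The ball $V(z,h)$ is \emph{balanced} if
\[
\varrho(V(z,h))\le K\varrho(V(z,h/2))
\qquad\text{and}\qquad
\varphi\ge\varphi(z)-K\ \text{ on }V(z,h).
\]
We denote by $\sfs(h)$ the infimum of the $\varrho$-masses of the balanced balls of radius $h$, and by $\sfn(h)$ the supremum of the cardinalities of families of pairwise disjoint balanced balls of radius $h$.
\end{definition}

We shall see that balanced balls of every radius $h\le1$ exist. Let
\[
N(\lambda)=\sup\big\{\dim F:\ F\subset\HH\text{ a subspace with }\E(f)\le\lambda\norm f_2^2\text{ for all }f\in F\big\}
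\]
be the variational eigenvalue counting function of $\E$. We say that the spectrum is \emph{discrete} if $\{f\in\HH:\E(f)+\norm f_2^2\le1\}$ is precompact in $L^2(\varrho)$. Our first result says that $\sfs$ is the optimal rate in the super-Poincar\'e inequality, in the sense of Wang~\cite{Wang}, and that $\sfn$ counts the eigenvalues.

\begin{theorem}\label{thm.main}
There is a constant $C_d\ge1$, depending only on the dimension, such that the following holds for every potential $\varphi$ and every $0<h\le1$.
\begin{enumerate}[\upshape(i)]
\item If $\sfs(h)>0$, then for all $f\in\HH$
\begin{equation}\label{eq.super}
\norm f_2^2\le C_d\,h\,\E(f)+\frac{C_d}{\sfs(h)}\norm f_1^2 .
\end{equation}
Conversely, if $\norm f_2^2\le\frac{h}{C_d}\E(f)+\beta\norm f_1^2$ for all $f\in\HH$, then $\beta\,\sfs(h)\ge1/2$.
\item We have
\[
\frac1{C_d}\,N\Big(\frac1{C_d\,h}\Big)\le\sfn(h)\le N\Big(\frac{C_d}h\Big).
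\]
\end{enumerate}
Moreover, the spectrum is discrete if and only if $\sfs(h)>0$ for all $0<h\le1$.
\end{theorem}

For the standard Gaussian, $V(z,h)$ is the Euclidean ball of radius $\sqrt{2h}$, and it is balanced for $|z|$ up to order $h^{-1/2}$. Hence $\log(e/\sfs(h))$ is of order $1/h$ and $\sfn(h)$ is of order $h^{-d}$, in agreement with the Ornstein--Uhlenbeck spectrum. In general, part (ii) is an analogue for convex functions of the Fefferman--Phong principle of counting eigenvalues by disjoint boxes~\cite{Fef}.

\subsection{The entropic inequality and stability in $L^p$}
For $2<p<\infty$ define
\[
\mathsf L(\varphi)=\sup_{0<h\le1}h\log\frac e{\sfs(h)},
\qquad
\mathsf S_p(\varphi)=\sup_{0<h\le1}h\,\sfs(h)^{\frac2p-1}.
\]
Both quantities lie in $[1,\infty]$. The next theorem settles the problem of Bobkov and Ledoux.

\begin{theorem}\label{thm.LSI}
The entropic inequality~\eqref{eq.LSI} holds on $\HH$ if and only if $\mathsf L(\varphi)<\infty$, and its optimal constant $c_{\mathrm{LS}}$ satisfies
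\[
C_d^{-1}\,\mathsf L(\varphi)\le1+c_{\mathrm{LS}}\le C_d\,\mathsf L(\varphi).
\]
Likewise, for $2<p<\infty$, the optimal constant $c_p\in[1,\infty]$ in $\norm f_p^2\le c_p(\E(f)+\norm f_2^2)$ satisfies
$C_d^{-1}\,\mathsf S_p(\varphi)\le c_p\le C_{d,p}\,\mathsf S_p(\varphi)$.
\end{theorem}

For the stability problem we assume that $\varphi$ is finite and that $\varrho$ has finite Fisher information. This ensures that every element of $\OBL$ is an optimizer of~\eqref{eq.BL}.

\begin{theorem}\label{thm.stab}
Assume that $\Omega=\R^d$ and $\nabla\varphi\in L^2(\varrho)$.
\begin{enumerate}[\upshape(i)]
\item Let $2<p<\infty$. There is a finite $c$ such that
\begin{equation}\label{eq.stab}
\dist_{L^p(\varrho)}(f,\OBL)^2\le c\,\dBL(f)\qquad\text{for all }f\in\HH
\end{equation}
if and only if $\mathsf S_p(\varphi)<\infty$. In that case one may take $c=C_{d,p}\,\mathsf S_p(\varphi)^{\frac{2p-2}{p-2}}$.
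\item There is $h_d>0$, depending only on $d$, such that if $\sfs(h_d)>0$, then~\eqref{eq.stab} holds for $p=2$ with $c=C_d/\sfs(h_d)$.
\end{enumerate}
\end{theorem}

These results have two limitations. Our constants depend on the dimension. In the range $1<p\le2$ we obtain only the sufficient condition in (ii). The case $p=2$ depends on the exact position of the essential spectrum relative to $1$, which estimates up to constants cannot decide.

\subsection{Applications}
Since Definition~\ref{def.balanced} involves only first derivatives, it can be checked in cases where the Hessian degenerates or oscillates and no curvature bound is available.

\subsubsection*{Convex polynomials}
Although $L^2$ stability is not uniform over all potentials, it is uniform over polynomials of bounded degree.

\begin{theorem}\label{thm.poly}
Let $\varphi$ be a convex polynomial on $\R^d$ of degree at most $k$, with $\int e^{-\varphi}=1$. Then~\eqref{eq.LSI} holds, and~\eqref{eq.stab} holds for $p=2$, with constants depending only on $d$ and $k$.
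\end{theorem}

\subsubsection*{Asymptotically homogeneous potentials}
The next statement imposes no bound on any derivative of $\varphi$, and no smoothness on the model $\psi$.

\begin{theorem}\label{thm.hom}
Let $\Omega=\R^d$, and let $\psi:\R^d\to\R$ be convex, positively homogeneous of degree $q\ge1$, and positive away from the origin.
\begin{enumerate}[\upshape(i)]
\item If $\varphi/\psi\to1$ at infinity, then the spectrum is discrete and~\eqref{eq.stab} holds for $p=2$.
\item If $\varphi=\psi+\mathrm{const}+O(1/\psi)$ at infinity, then~\eqref{eq.LSI} holds.
\end{enumerate}
\end{theorem}

The error $O(1/\psi)$ cannot be relaxed, even for $\psi(x)=x^2/2$ on the line; see Example~\ref{ex.sharp}.

\medskip
We close with an outline of the method. On a convex set where $\varphi$ is within $h$ of an affine function, the constant in~\eqref{eq.BL} improves to a multiple of $h$. When the Monge--Amp\`ere measure of $\varphi$ is doubling, such sets obey the covering theory of Caffarelli and Guti\'errez~\cite{CG}. For a general potential they do not, and we use instead the symmetric regions of Macbeath~\cite{Mac}, which always engulf one another~\cite{ELR}. There are far too many of these, because they accumulate at the edges of flat pieces, at the boundary and in the tails.

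The main step is to discard every point whose Bregman ball contains a point with a much heavier Macbeath region. We decompose the discarded set along disjoint nearly flat segments, and show on each segment that its contribution can be absorbed (Proposition~\ref{prop.absorb}). We then show that the Bregman balls of the remaining points are balanced and have bounded overlap. The same balls therefore give both a covering, for the upper bounds, and test functions, for the lower bounds.

\section{Some tools on flat sets and Macbeath regions}

From now on $C$ and $c$ denote positive constants that depend only on $d$, unless stated otherwise, and may change from line to line. Lebesgue measure is denoted by $|\cdot|$.

\subsection{Flat sets}
A convex set $Q\subset\Omega$ is \emph{$\eta$-flat} if $0\le\varphi-\ell\le\eta$ on $Q$ for some affine function $\ell$. For $x\in\Omega$ let $\ell_x$ be the affine function tangent to $\varphi$ at $x$. Then $D(\cdot,x)=\varphi-\ell_x$, so the set $\{D(\cdot,x)<\eta\}$ is convex, is $\eta$-flat and contains $x$. In particular the segment $[z,x]$ is $\eta$-flat whenever $x\in V(z,\eta)$.

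If $[z,x]$ is $\eta$-flat and $z_s=(1-s)z+sx$, then
\begin{equation}\label{eq.chord}
0\le(1-s)\varphi(z)+s\varphi(x)-\varphi(z_s)\le\eta\qquad(0\le s\le1),
\end{equation}
and all second differences of $\varphi$ along $[z,x]$ are at most $2\eta$. We shall also use the inequality
\begin{equation}\label{eq.second}
D(z,z+v)\le\varphi(z)-2\varphi(z+v)+\varphi(z+2v),
\end{equation}
which follows from $\nabla\varphi(z+v)\cdot v\le\varphi(z+2v)-\varphi(z+v)$.

The following way of using~\eqref{eq.BL} is the one employed by Delalande and M\'erigot~\cite{DM}.

\begin{lemma}\label{lem.flat}
Let $Q$ be open and $\eta$-flat, and let $\omega=e^{-U}\dd x$ be a finite measure on $Q$, with $U\in C^2(Q)$ convex. If $f\in L^2(\omega)$ is locally Lipschitz and has $\omega$-average $\bar f$, then
\[
\int_Q(f-\bar f)^2\dd\omega\le e\,\eta\int_Q\Gamma(f)\dd\omega .
\]
\end{lemma}

\begin{proof}
The measure $\omega'=e^{-(\varphi-\ell)/\eta}\omega$ satisfies $\omega/e\le\omega'\le\omega$, and its potential has Hessian at least $D^2\varphi/\eta$. By~\eqref{eq.BL} applied to $\omega'$,
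\[
\inf_{b\in\R}\int_Q(f-b)^2\dd\omega\le e\inf_{b\in\R}\int_Q(f-b)^2\dd\omega'\le e\,\eta\int_Q\Gamma(f)\dd\omega .\qedhere
\]
\end{proof}

\subsection{Macbeath regions}
Fix $0<h\le1$; the dependence on $h$ is omitted from the notation. For $z\in\Omega$ set
\[
M(z)=\big\{v\in\R^d:\ \varphi(z\pm v)<\varphi(z)+1,\quad\varphi(z+v)+\varphi(z-v)<2\varphi(z)+h\big\}.
\]
This is an open symmetric convex neighbourhood of the origin. It is bounded, because the sublevel sets of $\varphi$ are. Let $\norm\cdot_z$ be the norm whose open unit ball is $M(z)$, and put
\[
B(z,r)=z+rM(z),\qquad m(z)=e^{-\varphi(z)}|M(z)| .
\]
The set $\{(z,v):v\in M(z)\}$ is open, so $m$ is lower semicontinuous by Fatou's lemma.

\begin{lemma}\label{lem.mac}
Let $z\in\Omega$.
\begin{enumerate}[\upshape(a)]
\item For $0<r\le1$, the set $B(z,r)$ is $h$-flat and $\varrho(B(z,r))\ge e^{-1}r^dm(z)$. Moreover $B(z,1/4)\subset V(z,h/2)$.
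\item If $x\in B(z,1/16)$, then $\frac14\norm\cdot_z\le\norm\cdot_x\le4\norm\cdot_z$.
\item If $[z,x]$ is $3h$-flat, then $(1-s)M(z)+sM(x)\subset7M(z_s)$ for all $0\le s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By convexity and the definition of $M(z)$, for $\norm v_z<1$ we have
\begin{equation}\label{eq.inM}
|\varphi(z+v)-\varphi(z)|\le\norm v_z,\qquad0\le D(z+v,z)\le h\norm v_z .
\end{equation}
This gives the first two claims in (a). The functions $\varphi$ and $D(\cdot,z)$ have the same second differences. So if $\norm v_z<1/4$, then~\eqref{eq.second} gives $D(z,z+v)\le D(z+2v,z)<h/2$, which completes (a).

For (b), suppose first that $\norm{x-z}_z\le1/4$, and let $\norm v_z<1/4$. By~\eqref{eq.inM} we have $\varphi(x\pm v)-\varphi(x)<3/4$ and
\[
\varphi(x+v)+\varphi(x-v)-2\varphi(x)\le D(x+v,z)+D(x-v,z)<h .
\]
Thus $\norm\cdot_x\le4\norm\cdot_z$. If $\norm{x-z}_z<1/16$, it follows that $\norm{z-x}_x\le1/4$, and we may exchange the roles of $x$ and $z$.

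For (c), let $v=(1-s)v_0+sv_1$ with $v_0\in M(z)$ and $v_1\in M(x)$. Then
\[
\varphi(z_s\pm v)\le(1-s)\varphi(z\pm v_0)+s\varphi(x\pm v_1).
\]
With~\eqref{eq.chord}, this gives $\varphi(z_s\pm v)<\varphi(z_s)+4$ and $\varphi(z_s+v)+\varphi(z_s-v)<2\varphi(z_s)+7h$. By convexity, $v/7\in M(z_s)$.
\end{proof}

Finally, if a symmetric convex set $P$ contains $M(z)$ and a vector $v$, then
\begin{equation}\label{eq.cone}
|P|\ge\max\{1,\norm v_z/d\}\,|M(z)| .
\end{equation}
Indeed, for $v\ne0$ choose $\xi$ with $\xi\cdot v=\norm v_z$ and $|\xi\cdot w|\le1$ for all $w\in M(z)$. Let $\sigma$ be the $(d-1)$-volume of $M(z)\cap\xi^\perp$. The double cone over this section with apexes $\pm v$ has volume $2\sigma\norm v_z/(d|\xi|)$, while $|M(z)|\le2\sigma/|\xi|$ by Brunn's theorem.

\section{The spectrum of the Brascamp--Lieb inequality}

In this section we prove Theorem~\ref{thm.main}. The radius $h\in(0,1]$ remains fixed. Set
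\[
A=7^de^3,\qquad L=eAT^2,
\]
where $T\ge\max\{eA,(2d)^{2d}\}$ is a dimensional constant that will be chosen in Proposition~\ref{prop.absorb}. Until then, the constants $C$ do not depend on $T$.

\begin{definition}
A point $z\in\Omega$ is a \emph{peak} if $m(x)\le L\,m(z)$ for all $x\in V(z,3h)$.
\end{definition}

\subsection{Reduction to the peaks}
Along a flat ray issued from a heavy point, the light points carry a small share of the mass, even when they are compared only with points of similar weight.

\begin{lemma}\label{lem.ray}
Let $\tau>0$ and $x_0\in\Omega$ satisfy $m(x_0)>L\tau$. Let $\theta$ be a unit vector and $0<R\le\infty$, and assume that $x(r)=x_0+r\theta$ lies in $\{D(\cdot,x_0)<3h\}$ for $0\le r<R$. Put $\dd\omega=r^{d-1}e^{-\varphi(x(r))}\dd r$, and suppose that
\[
Y=\{r\in(0,R):\ \tau\le m(x(r))<e\tau\}
\]
is not empty. Then there is a bounded open interval $I\subset(0,R)$ with $Y\subset\overline I$ such that
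\[
\tau/A\le m(x(r))\le eAT\tau\quad\text{for }r\in I,
\qquad
\omega(Y)\le C\,T^{-\frac1{4d}}\,\omega(I).
\]
\end{lemma}

\begin{proof}
Let $g$ be the least concave majorant of $r\mapsto|M(x(r))|^{1/d}$ on $[0,R)$. In one variable this majorant is a supremum over convex combinations of two points. Hence Lemma~\ref{lem.mac}(c) and the Brunn--Minkowski inequality give $g(r)\le7|M(x(r))|^{1/d}$. Write $\ell(r)=\ell_{x_0}(x(r))$. The function $\tilde m=e^{-\ell}g^d$ is log-concave and continuous on $(0,R)$, and
\[
m(x(r))\le\tilde m(r)\le A\,m(x(r)).
\]

Put $\sigma=eA\tau$. We have $\tilde m(0^+)\ge m(x_0)>T^2\sigma$, and $\tau\le\tilde m<\sigma$ on $Y$. So there are $0<r_1<r_2<R$ with
\[
\tilde m(r_1)=T\sigma,\qquad\tilde m(r_2)=\sigma,
\]
and $\tilde m$ is decreasing on $[r_1,R)$. Let $r_3=\sup\{r<R:\tilde m(r)\ge\tau\}$ and $I=(r_1,r_3)$. Then $Y\subset(r_2,r_3]$. On $I$ we have $\tau\le\tilde m\le T\sigma$, which gives the stated bounds on $m$.

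The concave function $\log\tilde m$ falls by more than $\log T$ on $(0,r_1)$, by exactly $\log T$ on $(r_1,r_2)$, and by at most $\log(eA)\le\log T$ on $(r_2,r_3)$. Therefore $r_3-r_2\le r_2-r_1\le r_1$, and $r_3\le3r_1$. So on $I$ the density of $\omega$ is comparable to $r_1^{d-1}e^{-\ell}$, up to a dimensional factor. With
\[
u=\frac{r_3-r_2}{r_2-r_1}\le1,\qquad\beta=\ell(r_2)-\ell(r_1),
\]
we obtain
\[
\frac{\omega(Y)}{\omega(I)}\le C\,\frac{\int_{r_2}^{r_3}e^{-\ell}}{\int_{r_1}^{r_2}e^{-\ell}}=C\,\vartheta,
\qquad\text{where}\quad
\vartheta=\frac{\int_0^ue^{-\beta s}\dd s}{\int_0^1e^{\beta s}\dd s}.
\]

If $\beta\ge\frac12\log T$, then Jensen's inequality gives $\vartheta\le e^{-\beta/2}\le T^{-1/4}$.

If $\beta<\frac12\log T$, put $\beta_-=\max\{-\beta,0\}$. Since $\tilde m(r_1)=T\tilde m(r_2)$,
\[
\gamma:=\frac{g(r_1)}{g(r_2)}=(Te^{-\beta})^{1/d}\ge T^{\frac1{2d}}e^{\beta_-/d}\ge T^{\frac1{2d}}\,\frac{1+\beta_-}d\ge2 .
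\]
As $g$ is concave and positive on $I$, we have $u\le1/(\gamma-1)\le2/\gamma$. Thus $u(1+\beta_-)\le2dT^{-1/(2d)}\le1$. Using $\int_0^1e^{\beta s}\dd s\ge1/(1+\beta_-)$, we conclude that
\[
\vartheta\le u\,e^{\beta_-u}(1+\beta_-)\le2ed\,T^{-\frac1{2d}} .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop.absorb}
If $T=T_d$ is large enough, there is a Borel set $Z\subset\Omega$, containing every point that is not a peak, such that
\[
\int_Zf^2\dd\varrho\le\frac12\norm f_2^2+Ch\,\E(f)\qquad\text{for all }f\in\HH .
\]
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ consider the open set $G_j=\{m>Le^j\}$ and the Borel sets
\[
Z_j=\{e^j\le m<e^{j+1}\}\cap\bigcup_{x\in G_j}\{D(\cdot,x)<3h\},
\qquad
W_j=\{e^j/A\le m\le ATe^{j+1}\}.
\]
Every point that is not a peak belongs to $Z=\bigcup_jZ_j$. We claim that
\begin{equation}\label{eq.layer}
\int_{Z_j}f^2\dd\varrho\le CT^{-\frac1{4d}}\int_{W_j}f^2\dd\varrho+6eh\int_{W_j}\Gamma(f)\dd\varrho .
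\end{equation}

Since $D$ is continuous, the union defining $Z_j$ may be taken over a countable dense subset of $G_j$. By monotone convergence, it suffices to prove~\eqref{eq.layer} with the union taken over finitely many points $x_1,\dots,x_n\in G_j$. We may assume that the affine functions $\ell_{x_i}$ are distinct. The cells
\[
P_i=\big\{z\in\Omega:\ \ell_{x_i}(z)=\max_k\ell_{x_k}(z),\quad D(z,x_i)<3h\big\}
\]
are convex, meet one another in null sets, and cover $\bigcup_i\{D(\cdot,x_i)<3h\}$. Moreover $x_i\in P_i$, because $\ell_{x_i}(x_i)=\varphi(x_i)\ge\ell_{x_k}(x_i)$ for all $k$.

We integrate over $P_i$ in polar coordinates centred at $x_i$. Each ray of $P_i$ that meets $\{e^j\le m<e^{j+1}\}$ at an interior point satisfies the hypotheses of Lemma~\ref{lem.ray} with $\tau=e^j$; the other rays contribute nothing. In the notation of that lemma, let $\bar f$ be the $\omega$-average of $f$ on $I$. For almost every ray, $f\in L^2(I,\omega)$, and the one-dimensional version of $\Gamma(f)$ is at most $\Gamma(f)$ almost everywhere. Lemma~\ref{lem.flat} in dimension one gives
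\[
\int_Yf^2\dd\omega\le2\,\omega(Y)\bar f^{\,2}+2\int_I(f-\bar f)^2\dd\omega
\le CT^{-\frac1{4d}}\int_If^2\dd\omega+6eh\int_I\Gamma(f)\dd\omega .
\]
The segment $x(I)$ lies in $P_i\cap W_j$. Integrating over the directions and summing over $i$ proves~\eqref{eq.layer}.

Each point lies in at most $1+\log(eA^2T)\le4\log T$ of the sets $W_j$. We now sum~\eqref{eq.layer} over $j$, and choose $T$ so that $4CT^{-1/(4d)}\log T\le1/2$.
\end{proof}

From now on $T$ and $L$ are fixed dimensional constants.

\subsection{The Bregman ball of a peak}

\begin{lemma}\label{lem.peaks}
Let $z$ be a peak, let $[z,x]$ be $h$-flat, and put $\Delta=\varphi(x)-\varphi(z)$. Then
\begin{equation}\label{eq.peak}
\Delta\ge-C,\qquad M(x)\subset Ce^{\Delta/2}M(z),\qquad\norm{x-z}_z\le C(1+|\Delta|).
\end{equation}
Consequently $\varrho(V(z,h))\le Cm(z)$, and there is a dimensional constant $K\ge10$ for which $V(z,h)$ is balanced.
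\end{lemma}

\begin{proof}
Let $0\le s\le1/2$. By~\eqref{eq.second} we have $D(z,z_s)\le2h$, so $m(z_s)\le Lm(z)$. Since $\varphi(z_s)\le\varphi(z)+s\Delta$, this gives $|M(z_s)|\le Le^{s\Delta}|M(z)|$. By Lemma~\ref{lem.mac}(c), the set $14M(z_s)$ contains $M(z)$. Hence~\eqref{eq.cone} yields
\begin{equation}\label{eq.key}
\max\{1,\norm v_z/d\}\le14^dL\,e^{s\Delta}\qquad\text{for all }v\in14M(z_s).
\end{equation}
Take $s=1/2$. Then~\eqref{eq.key} gives $\Delta\ge-C$. It also gives the inclusion in~\eqref{eq.peak}, because $M(x)\subset14M(z_{1/2})$ by Lemma~\ref{lem.mac}(c).

Next take $s=1/(2+2|\Delta|)$ and $v=s(x-z)$. The points $z_s\pm v$ lie on $[z,x]$. By~\eqref{eq.chord} we have $\varphi(z_s\pm v)-\varphi(z_s)\le s|\Delta|+h\le3/2$, and the corresponding second difference is at most $2h$. Thus $v\in3M(z_s)$, and~\eqref{eq.key} gives the last bound in~\eqref{eq.peak}.

These estimates apply to every $x\in V(z,h)$. Splitting $V(z,h)$ according to the integer part $k$ of $\Delta$, we get
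\[
\varrho(V(z,h))\le\sum_{k\ge-C}e^{-\varphi(z)-k}\,C^d(2+|k|)^d\,|M(z)|\le Cm(z).
\]
On the other hand $\varrho(V(z,h/2))\ge e^{-1}4^{-d}m(z)$ by Lemma~\ref{lem.mac}(a). Together with $\Delta\ge-C$, this shows that $V(z,h)$ is balanced for a suitable $K=K_d$.
\end{proof}

We can now give the decomposition on which all our upper bounds rest.

\begin{proposition}\label{prop.decomp}
There is a non-empty, at most countable family $(V_j)_{j\in J}$ of balanced balls of radius $h$, each of which meets at most $C$ others, and there are open sets $Q_j\subset V_j$ with $\varrho(Q_j)\ge c\,\varrho(V_j)$, such that
\begin{equation}\label{eq.master}
\norm f_2^2\le2\sum_{j\in J}\frac1{\varrho(Q_j)}\Big(\int_{Q_j}f\dd\varrho\Big)^2+Ch\,\E(f)\qquad\text{for all }f\in\HH .
\end{equation}
\end{proposition}

\begin{proof}
Peaks exist, by Proposition~\ref{prop.absorb} with $f=1$. Let $\eta=1/300$, and choose a maximal family of peaks $(z_j)_{j\in J}$ such that the open sets $B(z_j,\eta)$ are pairwise disjoint. Put $V_j=V(z_j,h)$ and $Q_j=B(z_j,1/16)$. By Lemmas~\ref{lem.mac}(a) and~\ref{lem.peaks}, $V_j$ is balanced, $Q_j\subset V_j$ and $\varrho(Q_j)\ge c\,\varrho(V_j)$.

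The sets $Q_j$ cover the peaks. Indeed, if $z$ is a peak, there are $j$ and a point $x\in B(z,\eta)\cap B(z_j,\eta)$. Two applications of Lemma~\ref{lem.mac}(b) give $\norm{z-x}_{z_j}<16\eta$, so $\norm{z-z_j}_{z_j}<17\eta<1/16$.

Suppose that $x\in V_i\cap V_j$. Then $z_i$ and $z_j$ both lie in the convex set $\{D(\cdot,x)<h\}$, so $[z_i,z_j]$ is $h$-flat. We apply~\eqref{eq.peak} at both ends of this segment. The first estimate gives $|\varphi(z_i)-\varphi(z_j)|\le C$, and the other two then give
\[
cM(z_j)\subset M(z_i)\subset CM(z_j),\qquad\norm{z_i-z_j}_{z_j}\le C .
\]
For fixed $j$, the disjoint sets $B(z_i,\eta)$ with $V_i\cap V_j\ne\emptyset$ therefore lie in $z_j+CM(z_j)$ and have volume at least $c|M(z_j)|$. There are at most $C$ of them.

Finally, by Proposition~\ref{prop.absorb} and then Lemma~\ref{lem.flat} on each $Q_j$,
\begin{align*}
\norm f_2^2&\le2\sum_j\int_{Q_j}f^2\dd\varrho+Ch\,\E(f)\\
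&\le2\sum_j\frac1{\varrho(Q_j)}\Big(\int_{Q_j}f\dd\varrho\Big)^2+2eh\sum_j\int_{Q_j}\Gamma(f)\dd\varrho+Ch\,\E(f).
\end{align*}
Since the sets $Q_j\subset V_j$ have bounded overlap, this is~\eqref{eq.master}.
\end{proof}

\subsection{Test functions and proof of Theorem~\ref{thm.main}}

\begin{lemma}\label{lem.tent}
If $V(z,h)$ is balanced, then the function $f_{z,h}=(h-D(z,\cdot))_+$ belongs to $\HH$, vanishes outside $V(z,h)$, and satisfies
\[
\E(f_{z,h})\le\frac{4K(d+K)}h\,\norm{f_{z,h}}_2^2 .
\]
\end{lemma}

\begin{proof}
Write $f=f_{z,h}$ and $V=V(z,h)$. On $V$ we have $\nabla f(x)=-D^2\varphi(x)(x-z)$, so $\Gamma(f)=\langle D^2\varphi(x)(x-z),x-z\rangle$. Outside $V$, $\nabla f=0$ almost everywhere. A ray $x=z+r\theta$ meets $V$ in an interval $[0,R)$, on which $\Gamma(f)=-r\,\partial_rf$. For $R'<R$, we integrate by parts and drop a non-positive boundary term:
\[
\int_0^{R'}\Gamma(f)\,r^{d-1}e^{-\varphi}\dd r\le\int_0^{R'}f\,(d-r\,\partial_r\varphi)\,r^{d-1}e^{-\varphi}\dd r .
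\]
On $V$ we have $-r\,\partial_r\varphi=\nabla\varphi(x)\cdot(z-x)\le\varphi(z)-\varphi(x)\le K$. Letting $R'\uparrow R$ and integrating in $\theta$ gives $\E(f)\le(d+K)h\,\varrho(V)$. Finally,
\[
\norm f_2^2\ge\frac{h^2}4\varrho(V(z,h/2))\ge\frac{h^2}{4K}\varrho(V).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(i) In~\eqref{eq.master} we have $\varrho(Q_j)\ge c\,\sfs(h)$ and $\sum_j\int_{Q_j}|f|\dd\varrho\le C\norm f_1$. This gives~\eqref{eq.super}. For the converse, apply the assumed inequality to $f=f_{z,h}$, where $V=V(z,h)$ is balanced. If $C_d\ge8K(d+K)$, Lemma~\ref{lem.tent} and the Cauchy--Schwarz inequality give
\[
\norm f_2^2\le\tfrac12\norm f_2^2+\beta\,\varrho(V)\norm f_2^2 .
\]
Hence $\beta\,\varrho(V)\ge1/2$, and we take the infimum over $V$.

(ii) The functions $f_{z,h}$ attached to disjoint balanced balls are orthogonal both in $L^2(\varrho)$ and for $\E$. By Lemma~\ref{lem.tent}, $\sfn(h)\le N(C/h)$.

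For the other inequality, a greedy colouring splits $(V_j)_{j\in J}$ into at most $C$ families of pairwise disjoint balls, so $\#J\le C\,\sfn(h)$. A subspace of $\HH$ of dimension larger than $\#J$ contains some $f\ne0$ with $\int_{Q_j}f\dd\varrho=0$ for all $j$. By~\eqref{eq.master}, this function satisfies $\E(f)\ge\norm f_2^2/(Ch)$. Therefore $N(1/(2Ch))\le\#J$.

It remains to prove the criterion for discreteness. Suppose that $\sfs(h)>0$ for all $h$. Then $J$ is finite for each $h$, since $\sfn(h)\le1/\sfs(h)$. From a sequence bounded for $\E+\norm\cdot_2^2$, extract a diagonal subsequence along which all the integrals over the sets $Q_j$ converge, for each of the radii $h=1,\frac12,\frac13,\dots$. By~\eqref{eq.master}, this subsequence is Cauchy in $L^2(\varrho)$.

Conversely, suppose that $\sfs(h)=0$ for some $h$. Lemma~\ref{lem.tent} provides functions of unit $L^2$ norm and bounded energy which vanish outside sets whose masses tend to zero. They have no convergent subsequence in $L^2(\varrho)$.
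\end{proof}

\section{The entropic inequality and stability in $L^p$}

\subsection{Entropic and Sobolev inequalities}
We pass from~\eqref{eq.super} to Theorem~\ref{thm.LSI} by the classical truncation method~\cite{BCLS}. Write $\E_1(f)=\E(f)+\norm f_2^2$.

\begin{proof}[Proof of Theorem~\ref{thm.LSI}]
We begin with the lower bounds. Let $V=V(z,h)$ be balanced and $f=f_{z,h}$. Since $f$ vanishes outside $V$, the inequalities of Jensen and H\"older give
\begin{equation}\label{eq.jensen}
\norm f_2^2\,\log\frac1{\varrho(V)}\le\Ent_\varrho(f^2),
\qquad
\norm f_2^2\,\varrho(V)^{\frac2p-1}\le\norm f_p^2 .
\end{equation}
By Lemma~\ref{lem.tent}, $\mathsf L(\varphi)\le1+Cc_{\mathrm{LS}}$ and $\mathsf S_p(\varphi)\le Cc_p$.

For the upper bounds, let $\Phi(s)$ denote either $\log(e/s)$ or $s^{2/p-1}$, and suppose that $\mathsf B=\sup_hh\,\Phi(\sfs(h))$ is finite. We claim that
\begin{equation}\label{eq.FK}
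\Phi(s)\norm f_2^2\le C\,\mathsf B\,\E_1(f)\qquad\text{whenever }f\in\HH,\ 0<s\le1\text{ and }\varrho(f\ne0)\le s.
\end{equation}
Let $C_d$ be the constant in~\eqref{eq.super}, and put $s'=\min\{1,2C_ds\}$ and $h=\mathsf B/\Phi(s')$. Note that $\Phi(s)\le C\Phi(s')$. If $h\ge1$, then~\eqref{eq.FK} is trivial. If $h<1$, then $\Phi(s')>1$, so $s'=2C_ds$. Moreover $\Phi(\sfs(h))\le\mathsf B/h=\Phi(s')$, that is, $\sfs(h)\ge2C_ds$. As $\norm f_1^2\le s\norm f_2^2$, inequality~\eqref{eq.super} gives $\norm f_2^2\le2C_dh\,\E(f)$. This proves~\eqref{eq.FK}.

Given $f\in\HH$, put $f_k=\min\{(|f|-2^k)_+,2^k\}$ and $s_k=\varrho(|f|>2^k)$ for $k\in\mathbb Z$. Then $\norm{f_k}_2^2\ge4^ks_{k+1}$ and $\sum_k\E_1(f_k)\le\E_1(f)$. By~\eqref{eq.FK},
\begin{equation}\label{eq.trunc}
\sum_{k:\,s_k>0}4^ks_{k+1}\Phi(s_k)\le C\,\mathsf B\,\E_1(f).
\end{equation}

In the Sobolev case we may assume, by truncation, that $f$ is bounded and $\norm f_p=1$. Then $s_k\le2^{-kp}$, so $\Phi(s_k)\ge2^{k(p-2)}$. By~\eqref{eq.trunc},
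\[
1=\norm f_p^p\le\sum_k2^{(k+2)p}s_{k+1}\le4^pC\,\mathsf S_p(\varphi)\,\E_1(f).
\]

In the entropic case let $\norm f_2=1$. Then $s_k\le4^{-k}$, so $\Phi(s_k)\ge1+k$ for $k\ge0$. By~\eqref{eq.trunc},
\[
\Ent_\varrho(f^2)\le C+C\sum_{k\ge0}4^k(1+k)s_{k+1}\le C\,\mathsf L(\varphi)\,\E_1(f).
\]
By homogeneity this holds for all $f\in\HH$. We apply it to $f_0=f-\int f\dd\varrho$, for which $\E_1(f_0)\le2\E(f)$ by~\eqref{eq.BL}. Rothaus's inequality~\cite{Rot},
\[
\Ent_\varrho(f^2)\le\Ent_\varrho(f_0^2)+2\Var_\varrho(f),
\]
then gives $c_{\mathrm{LS}}\le C\,\mathsf L(\varphi)$.
\end{proof}

\subsection{Stability}
We use the following case of the theorem of Machado and Ramos~\cite[Theorem~1.1]{MR}: if $\Omega=\R^d$, then
\begin{equation}\label{eq.MR}
\dist_{L^1(\varrho)}(f,\OBL)\le C\,\dBL(f)^{1/2}\qquad\text{for all }f\in\HH .
\end{equation}
Their hypothesis that $\mu_\varphi$ is not carried by a hyperplane holds for every finite potential~\cite{CK}. The idea of combining~\eqref{eq.MR} with an inequality of super-Poincar\'e type is due to B\"or\"oczky, Qiu and Roberto~\cite{BQR}.

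\begin{proof}[Proof of Theorem~\ref{thm.stab}]
Let $g=a\cdot\nabla\varphi\in L^2(\varrho)$. Then $\Gamma(g)=a\cdot\nabla g$, and for $f\in\HH$ the polarized form is $\Gamma(f,g)=a\cdot\nabla f$. Integrate by parts against cutoff functions that increase to $1$ and whose gradients tend to zero uniformly. We find first that $\int g\dd\varrho=0$ and $\E(g)=\norm g_2^2$. In particular $\Gamma(f,g)\in L^1(\varrho)$, and the same argument gives $\int\Gamma(f,g)\dd\varrho=\int fg\dd\varrho$. Therefore
\[
\dBL(f-g)=\dBL(f)\qquad\text{for all }f\in\HH,\ g\in\OBL .
\]

Given $f\in\HH$, use~\eqref{eq.MR} to choose $g\in\OBL$ such that $u=f-g$ satisfies $\norm u_1^2\le C\dBL(f)$. Let $h_d=1/(2C_d)$, with $C_d$ as in~\eqref{eq.super}. Since $\E(u)\le\norm u_2^2+\dBL(f)$, we get
\[
\norm u_2^2\le\frac12\norm u_2^2+\frac12\dBL(f)+\frac C{\sfs(h_d)}\dBL(f),
\qquad\text{and hence}\qquad
\E_1(u)\le\frac C{\sfs(h_d)}\dBL(f).
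\]
This proves (ii). If $\mathsf S_p(\varphi)<\infty$, then $1/\sfs(h_d)\le(\mathsf S_p(\varphi)/h_d)^{p/(p-2)}$, and Theorem~\ref{thm.LSI} gives $\norm u_p^2\le C_{d,p}\,\mathsf S_p(\varphi)\,\E_1(u)$. This proves the sufficiency in (i), with the stated constant.

Conversely, assume~\eqref{eq.stab} with a constant $c=c_0$. The space $\mathcal O'=\OBL\cap L^p(\varrho)$ has finite dimension. So there is $s_0>0$ such that $\norm g_p\le2\norm{g\mathbf 1_{E^c}}_p$ for all $g\in\mathcal O'$ and all sets $E$ with $\varrho(E)\le s_0$.

Let $V=V(z,h)$ be balanced with $\varrho(V)\le s_0$, and let $f=f_{z,h}$. Since $f$ is bounded, its $L^p$ distance to $\OBL$ is attained at some $g\in\mathcal O'$. As $f$ vanishes outside $V$, we have $\norm g_p\le2\norm{f-g}_p$. Hence
\[
\norm f_p^2\le9\norm{f-g}_p^2\le9c_0\,\E(f).
\]
By~\eqref{eq.jensen} and Lemma~\ref{lem.tent}, $h\,\varrho(V)^{2/p-1}\le Cc_0$. For the remaining balanced balls, $h\,\varrho(V)^{2/p-1}\le s_0^{2/p-1}$. Thus $\mathsf S_p(\varphi)<\infty$.
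\end{proof}

\section{Applications}

In this section $\Omega=\R^d$, $x_0$ is a minimizer of $\varphi$, and $t(z)=1+\varphi(z)-\varphi(x_0)$. Both applications rely on the following lemma. Its first part limits how far out a balanced ball can lie, and its second part bounds the mass of such a ball from below.

\begin{lemma}\label{lem.app}
Let $0<h\le1$.
\begin{enumerate}[\upshape(a)]
\item If $V(z,h)$ is balanced and $\varphi(z+v)<\varphi(z)-K$, then
\[
h\le\varphi(z)-2\varphi(z+v)+\varphi(z+2v).
\]
\item Suppose that for some $\kappa\ge1$
\begin{equation}\label{eq.growth}
t(2x-x')\le\kappa\max\{t(x),t(x')\}\qquad\text{for all }x,x'\in\R^d.
\end{equation}
Then $\varrho(V(z,h))\ge c\,e^{-t(z)}\big(h/(\kappa\,t(z))\big)^d$ for all $z$. In particular, if $h\,t(z)\le\kappa'$ for all balanced balls $V(z,h)$, then $\mathsf L(\varphi)$ is bounded in terms of $d$, $\kappa$ and $\kappa'$.
\end{enumerate}
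\end{lemma}

\begin{proof}
In (a), the point $z+v$ does not belong to $V(z,h)$, and we apply~\eqref{eq.second}.

For (b), let $S=\{t\le2\}$. For each integer $k\ge1$, the set $\{t\le1+k\}$ is contained in the dilate of $S$ by the factor $k$ about $x_0$. Since $\varrho$ is a probability measure, it follows that $e^{-\varphi(x_0)}|S|\ge c$. If $x,x'\in S$, then $z+x-x'=2\cdot\frac{z+x}2-x'$, so $t(z+x-x')\le2\kappa\,t(z)$. By convexity,
\[
M(z)\supset\frac h{5\kappa\,t(z)}\,(S-S).
\]
The lower bound now follows from Lemma~\ref{lem.mac}(a). If $t(z)\le\kappa'/h$, it gives
\[
h\log\frac e{\varrho(V(z,h))}\le C+\kappa'+d\,h\log\frac{\kappa\kappa'}{h^2},
\]
which is bounded for $0<h\le1$.
\end{proof}

\subsection{Convex polynomials}

\begin{proof}[Proof of Theorem~\ref{thm.poly}]
Here the constants may also depend on $k$. A polynomial $P$ of degree at most $k$ in one variable satisfies
\begin{equation}\label{eq.markov}
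|P(2)|+\max_{[0,1]}|P''|\le C\max_{[0,1]}|P| .
\end{equation}
Applied to the positive convex polynomial $P(s)=t(x'+s(x-x'))$, this gives~\eqref{eq.growth}.

Let $V(z,h)$ be balanced with $t(z)\ge1+4K$. Put $s=2K/(t(z)-1)\le1/2$ and $v=s(x_0-z)$. By convexity, $\varphi(z+v)\le\varphi(z)-2K$. The polynomial $P(r)=t(z+r(x_0-z))$ takes values in $[1,t(z)]$ for $0\le r\le1$. By Lemma~\ref{lem.app}(a) and~\eqref{eq.markov},
\[
h\le P(0)-2P(s)+P(2s)\le C\,t(z)\,s^2\le\frac C{t(z)} .
\]
So $h\,t(z)\le C$ for every balanced ball, and $\mathsf L(\varphi)\le C$ by Lemma~\ref{lem.app}(b). Theorem~\ref{thm.LSI} gives~\eqref{eq.LSI}. Since $\nabla\varphi\in L^2(\varrho)$ and $\sfs(h_d)\ge e^{-\mathsf L(\varphi)/h_d}$, Theorem~\ref{thm.stab}(ii) gives the stability estimate.
\end{proof}

\subsection{Asymptotically homogeneous potentials}

\begin{proof}[Proof of Theorem~\ref{thm.hom}]
In both cases $t(z)$ is comparable to $1+|z|^q$. Hence~\eqref{eq.growth} holds. By convexity $\nabla\varphi$ has polynomial growth, so $\nabla\varphi\in L^2(\varrho)$. For large $|z|$ put $s=2K/\psi(z)$ and $v=-sz$.

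(i) As $|z|\to\infty$, the convex functions $P_z(r)=\varphi(rz)/\psi(z)$ converge to $r^q$ locally uniformly on $(0,\infty)$. Their derivatives therefore converge locally uniformly to $qr^{q-1}$. It follows that
\begin{gather*}
\varphi(z)-\varphi(z+v)=2K(q+o(1)),\\
\varphi(z)-2\varphi(z+v)+\varphi(z+2v)\le2K\big(P_z'(1)-P_z'(1-2s)\big)=o(1).
\end{gather*}
By Lemma~\ref{lem.app}(a), the centres of the balanced balls of a given radius $h$ form a bounded set. By Lemma~\ref{lem.app}(b), $\sfs(h)>0$. We conclude with Theorems~\ref{thm.main} and~\ref{thm.stab}(ii).

(ii) We have $\psi(z+v)=(1-s)^q\psi(z)\le\psi(z)-2K$, so $\varphi(z+v)<\varphi(z)-K$ for large $|z|$. Moreover
\[
\varphi(z)-2\varphi(z+v)+\varphi(z+2v)=O\big(s^2\psi(z)\big)+O\big(1/\psi(z)\big)=O\big(1/t(z)\big).
\]
Lemma~\ref{lem.app} gives $\mathsf L(\varphi)<\infty$, and Theorem~\ref{thm.LSI} applies.
\end{proof}

We finish by showing that the error term in Theorem~\ref{thm.hom}(ii) is optimal.

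\begin{example}\label{ex.sharp}
Let $d=1$ and $a_k=4^k$ for $k\ge1$. Let $r_k=w_k/a_k$, where $2\le w_k\le a_k$ and $w_k\to\infty$ as slowly as we wish. Replace $x^2/2$ by its chord on each interval $[a_k,a_k+r_k]$, and round the corners smoothly and convexly on very short intervals. Up to the normalizing constant, the resulting potential $\varphi$ differs from $x^2/2$ by at most $w_k^2/a_k^2$ near the $k$-th interval, and agrees with it elsewhere.

Before rounding, the slope jumps by $r_k/2$ at both ends of the $k$-th interval. Put $z_k=a_k+1/a_k$ and $h_k=r_k/(4a_k)$. Then $D(z_k,\cdot)$ vanishes inside the interval and is at least $2h_k$ outside it. So if the rounding is fine enough, both $V(z_k,h_k)$ and $V(z_k,h_k/2)$ are as close as we wish to $[a_k,a_k+r_k]$, and $\varphi\ge\varphi(z_k)-2$ on them. Thus $V(z_k,h_k)$ is balanced. For large $k$,
\[
h_k\log\frac1{\varrho(V(z_k,h_k))}\ge\frac{r_k}{4a_k}\cdot\frac{a_k^2}3=\frac{w_k}{12}.
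\]
Hence $\mathsf L(\varphi)=\infty$, and the entropic inequality fails by Theorem~\ref{thm.LSI}. By Theorem~\ref{thm.hom}(i), the spectrum is nevertheless discrete and~\eqref{eq.BL} is stable in $L^2$.
\end{example}

\end{document}
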